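# Quadratic Query Lower Bounds for Fully Retroactive Graph Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henzinger and Wu proved that, under the OMv conjecture, several fully retroactive problems on $n$-vertex graphs need $n^{1-o(1)}$ update or query time. Under the same conjecture we prove the optimal query lower bound $n^{2-o(1)}$, and we allow the update time to be any polynomial in $n$. The bound holds for maximum density, bipartite perfect matching, and the size of the random greedy maximal matching. It also holds for reporting a maximal matching chosen by any history-independent rule. We further show that exact minimum spanning forest is hard in the incremental retroactive model. Finally, OMv implies a polynomial lower bound for retroactive connectivity even when all operations are known in advance.

## 1. Introduction

A fully retroactive data structure [DIL07] stores a timeline of $T$ edge insertions and deletions on a fixed set of $n$ vertices. An *operation* creates or cancels an update anywhere on the timeline. A *query* at time $t$ concerns the graph $G_t$ produced by the updates up to $t$. In the *incremental* model the timeline contains only insertions, which may still be cancelled. As in [HW21], $T$ is polynomial in $n$.

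### Previous results

The main theorem of Henzinger and Wu [HW21, Theorem 1] assumes the online matrix-vector multiplication (OMv) conjecture [HKNS15]. It rules out having both update and query time $O(n^{1-\varepsilon})$ for:

- fully retroactive connectivity, minimum spanning forest (MSF), maximal matching size, and maximum density;
- incremental fully retroactive maximum degree.

They obtain the same bound for perfect matching. Their offline bounds apply only to combinatorial algorithms.

They give matching $\tilde O(n)$ upper bounds for connectivity, MSF and maximum degree. For maximal matching their query time is $\tilde O(m)$, where the number of edges $m$ can be $\Theta(n^2)$. They give no matching upper bound for maximum density. In the incremental model they approximate the MSF weight within $1+\varepsilon$ in polylogarithmic time, but prove no lower bound for the exact weight.

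To my knowledge these are still the best bounds for these retroactive problems. The separations in [CDG+18, CDHL22] concern specially designed data types. Ordinary dynamic lower bounds, such as those in [HKNS15], carry over to the retroactive setting. However, they say nothing once the update time suffices to recompute the answer.

The 3SUM and APSP hypotheses and some *hinted* variants of OMv were recently refuted [AV26]. Our OMv-based results use only the original conjecture, which remains open (see [AASW26]).

### New results

The *maximum density* of a graph is $\max_{S\ne\emptyset}|E(S)|/|S|$.

In the *random greedy matching* problem, each vertex pair receives an independent uniform rank in $[0,1]$. The ranks are supplied as input at initialization. The matching is built by scanning the edges of $G_t$ in rank order and taking each edge whose endpoints are both free. The structure only has to handle operation sequences that are independent of the ranks.

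**Theorem 1.** Assume OMv. For all constants $c,\varepsilon>0$, no fully retroactive structure with update time $O(n^c)$ and query time $O(n^{2-\varepsilon})$ can report any one of the following:

- (a) the maximum density;
- (b) whether a bipartite graph has a perfect matching;
- (c) the size of the random greedy maximal matching.

Random greedy matching has a dynamic algorithm with polylogarithmic expected update time [BDH+19]. Part (c) therefore gives a natural graph problem whose partially and fully retroactive versions differ by a factor $n^{2-o(1)}$.

The next theorem shows that no other history-independent choice of matching helps.

**Definition.** Let $0<\beta\le1$. A structure is *$\beta$-canonical* if each labelled graph $G$ has a distribution $\pi_G$ on valid answers such that, in every fixed operation sequence, the answer to a query at time $t$:

- has total variation distance at most $1-\beta$ from $\pi_{G_t}$;
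- is invalid with probability at most $\beta/2$.

This includes every correct structure whose answer depends only on $G_t$ and a random seed. The distributions $\pi_G$ need not be efficiently samplable or invariant under isomorphism.

**Theorem 2.** Assume OMv. Let $c>0$, $0<\varepsilon\le1$, $\delta=\varepsilon/128$ and $\beta\ge n^{-\delta}$. No $\beta$-canonical fully retroactive structure reports a maximal matching with update time $O(n^c)$ and query time $O(n^{2-\varepsilon})$. The same holds for reporting an $n^\delta$-approximate vertex cover, even in bipartite graphs.

**The exponent 2 is optimal** for the three problems of Theorem 1 and for maximal matching in Theorem 2. The structure in [HW21, Section 5] has polylogarithmic amortized update time and lists the edges of $G_t$ in $O(m+\log T)$ time. A greedy matching then takes $\tilde O(n+m)$ time. Maximum density [Gol84] and bipartite matching take $(n+m)^{1+o(1)}$ time using almost-linear maximum flow [CKL+22].

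For connectivity and MSF the exponent in [HW21] is already optimal. We extend their hardness to two easier settings.

**Theorem 3.** Assume OMv. No *incremental* fully retroactive structure reports the exact MSF weight with update and query time $O(n^{1-\varepsilon})$, even for integer weights in $[1,n]$.

This matches the $\tilde O(n)$ upper bound of [HW21].

**Theorem 4.** Suppose an *offline* algorithm, not necessarily combinatorial, has update time $O(n^c)$ and query time $O(n^\gamma)$ for fully retroactive connectivity on forests, or for fully retroactive spanning forest size.

- (a) If $\gamma<1/2$, the OMv conjecture is false.
- (b) If $\gamma<1$, Orthogonal Vectors on $N$ vectors of dimension $d$ can be solved in $N^{2-\Omega(1)}\mathrm{poly}(d)$ time.

**What is not proved.** Theorems 1(c) and 2 constrain which maximal matching is used, whereas the linear bound of [HW21] does not. If the matching may depend arbitrarily on the history, the gap between $n$ and $n^2$ remains open. The other results have no such restriction.

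## 2. Preliminaries and the layering lemma

We use a randomized word RAM with $O(\log n)$-bit words. Update time $t_u$ and query time $t_q$ mean the following. Every fixed legal sequence of $U$ operations and $Q$ queries, of polynomial length and starting from the empty timeline, takes expected total time $O((U+1)t_u+Qt_q)$. An offline algorithm receives the whole sequence in advance.

Except in Theorem 2, each answer must be correct with probability at least $2/3$. For random greedy matching, probabilities and expectations include the ranks; $O(\log n)$ bits of each rank suffice. All our graphs are simple. We may assume that $c\ge2$ is an integer and that $\varepsilon\le1$.

In the *OuMv problem* we are given $M\subseteq[N]\times[N]$. In each of $N$ rounds we receive $u,v\subseteq[N]$ and must decide, before the next round, whether $M\cap(u\times v)\ne\emptyset$. An element of this intersection is a *witness*.

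**Fact** [HKNS15, Section 2]. Under the OMv conjecture, no algorithm solves OuMv in total time $N^{3-\Omega(1)}$ with error probability at most $1/3$.

By Markov's inequality, expected time $N^{3-\Omega(1)}$ with error $o(1)$ is also impossible. In all analyses below, the OuMv input is fixed in advance.

The reductions in [CDG+18, HW21] combine data stored along the timeline with data edited at its start. We add an intermediate layer.

**Lemma 5 (layering).** Partition the vertex pairs into classes $E_0,E_1,E_2$, and fix edge sets $H_{ij}\subseteq E_0$ for $i,j\in[R]$. After $2\sum_{i,j}|H_{ij}|$ initial operations, the following can be done any number of times. Given $A_1,\dots,A_R\subseteq E_1$ and $C_1,\dots,C_R\subseteq E_2$, query each of the $R^2$ graphs
$$H_{ij}\cup A_i\cup C_j$$
using $O(Rn^2)$ operations in total.

*Proof.* Reserve an initial time window, followed by disjoint intervals $J_1,\dots,J_R$. Strictly inside $J_i$, reserve disjoint intervals $J_{i1},\dots,J_{iR}$. At each end of each interval reserve $n^2$ time stamps for updates. Initially, insert $H_{ij}$ at the start of $J_{ij}$ and delete it at the end.

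Given the sets $A_i$ and $C_j$, first insert each $A_i$ at the start of $J_i$ and delete it at the end. Then, for each $j$ in turn:

1. Insert $C_j$ in the initial window.
2. Query in the middle of $J_{ij}$ for every $i$.
3. Cancel the insertions of $C_j$.

Finally cancel the updates for all the $A_i$.

Within each class, create updates in chronological order and cancel them in reverse order. The classes are disjoint, so every intermediate timeline is legal. ∎

### Block decomposition

For Theorems 1 and 2, pad the OuMv instance by a constant factor so that
$$N=Rb,\qquad R=b^{2c+4}$$
for an integer $b$. Split $M$ into $b\times b$ blocks $B_{ij}$. Split each round's sets into corresponding pieces $u_i,v_j\subseteq[b]$.

Call a triple $(B,u,v)$ *positive* if $B\cap(u\times v)\ne\emptyset$, and *negative* otherwise. A round has answer YES exactly when some triple $(B_{ij},u_i,v_j)$ is positive.

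Our graphs will have $b\le n\le b^2$ vertices, so $n^{c+2}\le R$. Apply Lemma 5 once per round. All operations, including the initial ones, then cost
$$O\big((R^2+NR)\,n^{c+2}\big)=O(NR^2).$$
This is $O(1)$ per block per round. It also covers constructing each edge set in $O(n^2)$ time. Since $NR^2=N^3/b^2$ and $b=N^{\Omega(1)}$, we obtain the following criterion.

> $(\ast)$ To refute OMv, it suffices to spend $b^{2-\Omega(1)}$ expected time per block per round, on average, counting all copies of the data structure.

## 3. Proof of Theorem 1

For each problem we construct edge sets $H(B)$, $A(u)$ and $C(v)$, contained in three fixed disjoint classes of pairs. We then apply Lemma 5 with $H_{ij}=H(B_{ij})$, $A_i=A(u_i)$ and $C_j=C(v_j)$.

### (a) Maximum density

Take vertices $s,z$, vertices $\ell_x,r_y$ for $x,y\in[b]$, and a *core* of $2b+1$ vertices. Thus $n=4b+3$. We describe the undirected graph together with an orientation, which is used only in the analysis.

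- $H(B)$ contains a clique on the core, oriented so that each core vertex has outdegree $b$. It contains $\ell_x\to r_y$ for $(x,y)\in B$. It also has arcs from $\ell_x$ to the first $b-\deg_B(x)$ core vertices.
- $A(u)$ contains $s\to\ell_x$ for $x\in u$, and arcs from $s$ to the first $b+1-|u|$ core vertices.
- $C(v)$ contains $r_y\to z$ for $y\in v$. It also has arcs from each $r_y$ to the first $b-\mathbf 1[y\in v]$ core vertices.

The outdegree is $b+1$ at $s$, zero at $z$, and exactly $b$ everywhere else.

**Claim.** The maximum density is at most $b$ if and only if $(B,u,v)$ is positive.

If $(x,y)$ is a witness, reverse the path $s\to\ell_x\to r_y\to z$. Every outdegree is now at most $b$. Hence $|E(S)|\le b|S|$ for every $S$.

If there is no witness, let $S$ be the set of vertices reachable from $s$. It contains $s$ but not $z$, and no arc leaves it. Counting edges by their tails gives $|E(S)|=b|S|+1$. This proves the claim.

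One query therefore decides a block in time $O(b^{2-\varepsilon})$. Take the majority over $O(\log N)$ independent copies and apply $(\ast)$.

### (b) Bipartite perfect matching

We use the standard alternating-path gadget [AV14, HKNS15], on $4b+2$ vertices.

- $H(B)$ contains all edges $\ell_x\ell'_x$ and $r_yr'_y$, and the edges $\ell'_xr_y$ for $(x,y)\in B$.
- $A(u)=\{s\ell_x:x\in u\}$.
- $C(v)=\{r'_yz:y\in v\}$.

The graph is bipartite, with $s$ and the primed vertices on one side.

A perfect matching must match $s$ to some $\ell_x$, then $\ell'_x$ to some $r_y$, and then $r'_y$ to $z$. So $(x,y)$ is a witness. Conversely, for a witness these three edges extend to a perfect matching using the remaining pairs $\ell_{x'}\ell'_{x'}$ and $r_{y'}r'_{y'}$. Conclude as in (a).

### (c) Size of the random greedy matching

Take vertices $\ell_x,r_y$ for $x,y\in[b]$, and a set $W$ of $2b+\lceil40b\ln b\rceil$ further vertices. Call $\ell_x$ *unselected* if $x\notin u$, and $r_y$ unselected if $y\notin v$.

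- $H(B)=\{\ell_xr_y:(x,y)\in B\}$.
- $A(u)$ joins each unselected $\ell_x$ to all of $W$.
- $C(v)$ joins each unselected $r_y$ to all of $W$.

These edge sets do not depend on the ranks.

Call a vertex pair *early* if its rank is at most $p=1/(20b)$. Let $F$ be the greedy matching of the early edges of the graph. The full greedy matching extends $F$, and it is larger exactly when $F$ is not maximal.

We can compute $F$ without the data structure. At initialization, sort the early pairs; their expected number is $O(n^2p)=O(b\log^2b)$. For each block, scan this list and test in constant time whether each pair is an edge. Declare the block positive if the reported size exceeds $|F|$.

*Positive blocks.* Let $(x,y)$ be a witness. Each of $\ell_x$ and $r_y$ has degree at most $b$. With probability at least $1-2bp=0.9$, neither has an early edge, so $F$ is not maximal. The test therefore says positive with probability at least $0.9-1/3>0.56$.

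*Negative blocks.* Every edge has an unselected endpoint. So $F$ is maximal if it matches every unselected vertex.

Fix an unselected vertex $w$. Let $F'$ be the greedy matching of the early edges after $w$ is removed. It is independent of the ranks at $w$, and it leaves at least $40b\ln b$ vertices of $W$ free.

If $F$ leaves $w$ free, then all early edges at $w$ were rejected, so $F=F'$. In that case $w$ has no early edge to any vertex of $W$ that $F'$ leaves free. This has probability at most
$$(1-p)^{40b\ln b}\le b^{-2}.$$
By a union bound, the test says positive with probability at most $1/3+2/b$.

Take the majority over $O(\log N)$ copies with independent ranks. With high probability this decides all blocks in all rounds. The expected time per block is $\tilde O(b^{2-\varepsilon})$, so $(\ast)$ applies. ∎

## 4. Proof of Theorem 2

The endpoints of a maximal matching form a 2-approximate vertex cover, and passing to endpoints cannot increase total variation distance. It therefore suffices to treat $\alpha$-approximate vertex cover with $\alpha=n^\delta$.

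The plan is to hide the block of interest among $k^2$ blocks, in a graph that has a vertex cover of size $O(kb)$. A history-independent rule cannot tell which block matters, so it spends few cover vertices on that block. Those vertices identify a few rows and columns that must contain every witness.

The use of shared and private vertices is inspired by streaming lower bounds [Kon15, AKLY16, DK20]. The new difficulty is that the hidden block must be on the timeline before $u$ and $v$ are known, and each of the other blocks must be reused by many queries.

Set
$$k=\lceil b^{\varepsilon/8}\rceil,\qquad n=2k(k+1)b=O(b^{1+\varepsilon/4}).$$
For large $b$ we have $n\le b^2$. Consequently
$$\alpha,\ \beta^{-1}\le b^{\varepsilon/64}\le k^{1/8},\qquad n^{2-\varepsilon}=O(b^{2-\varepsilon/2}).\tag{1}$$

### 4.1 The grid graph

For $p,q\in[k]$, let $L_p$ and $L'_q$ be disjoint copies of $[b]\times\mathbb Z_{k+1}$. Together they form the vertex set. The graph $G(I,\sigma,\tau)$ is specified by:

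- a $k\times k$ array $I$ of triples $I_{pq}=(B^{pq},u^{pq},v^{pq})$;
- offsets $\sigma_{p,x},\tau_{q,y}\in\mathbb Z_{k+1}$ for $p,q\in[k]$ and $x,y\in[b]$.

For each cell $(p,q)$ define
$$\ell_{pq}(x)=\big(x,\ \sigma_{p,x}+q\cdot\mathbf 1[x\in u^{pq}]\big)\in L_p,$$
$$r_{pq}(y)=\big(y,\ \tau_{q,y}+p\cdot\mathbf 1[y\in v^{pq}]\big)\in L'_q.$$
The cell contributes the edge $\ell_{pq}(x)\,r_{pq}(y)$ for each $(x,y)\in B^{pq}$. Its *private set* is
$$P_{pq}=\ell_{pq}(u^{pq})\cup r_{pq}(v^{pq}).$$

The construction has three properties.

- **(G1)** The private sets are pairwise disjoint, because $1,\dots,k$ are distinct modulo $k+1$.
- **(G2)** A witness of $I_{pq}$ gives an edge with both endpoints in $P_{pq}$.
- **(G3)** If all triples are negative, the $2kb$ vertices $(x,\sigma_{p,x})\in L_p$ and $(y,\tau_{q,y})\in L'_q$ form a vertex cover. Indeed, every $(x,y)\in B^{pq}$ then has $x\notin u^{pq}$ or $y\notin v^{pq}$.

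### 4.2 Placing the graphs on the timeline

For one copy of the data structure, make the following independent uniform choices once, at the start:

- a *special cell* $(p^*,q^*)\in[k]^2$;
- a block index in $[R]^2$ for each other cell;
- offset arrays $\sigma'$ and $\tau'$.

In a given round, define the graph $G_{ij}=G(I,\sigma,\tau)$ for block $(i,j)$ as follows. The special cell holds $(B_{ij},u_i,v_j)$. Every other cell holds the current round's triple for its chosen block. Set
$$\sigma_{p^*,x}=\sigma'_{p^*,x}-q^*\cdot\mathbf 1[x\in u_i],\qquad
\tau_{q^*,y}=\tau'_{q^*,y}-p^*\cdot\mathbf 1[y\in v_j].\tag{2}$$
All other offsets equal the corresponding entries of $\sigma'$ and $\tau'$. Write $P^*=P_{p^*q^*}$.

The edges fall into three layers.

1. **The special cell.** The shifts in (2) cancel those in the definition of $\ell$ and $r$. Its edges join $(x,\sigma'_{p^*,x})$ to $(y,\tau'_{q^*,y})$ for $(x,y)\in B_{ij}$. They do not depend on the round, and they form $H_{ij}$.
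2. **The cells $(p^*,q)$ with $q\ne q^*$.** These use $\sigma_{p^*,\cdot}$ but not $\tau_{q^*,\cdot}$. Within a round they depend only on $i$, and they form $A_i$.
3. **The cells $(p,q)$ with $p\ne p^*$.** These do not use $\sigma_{p^*,\cdot}$. Within a round they depend only on $j$, and they form $C_j$.

Cell $(p,q)$ uses only pairs in $L_p\times L'_q$, so the three layers lie in fixed disjoint classes. Lemma 5 lets us query every $G_{ij}$ in every round. The resulting operation sequence is independent of the data structure's coins.

### 4.3 The special cell is hidden

**Lemma 6.** Fix a round whose answer is NO. Choose $(i,j)$ uniformly, make the random choices of Section 4.2, and draw $Z\sim\pi_{G_{ij}}$. Then
$$\mathbb E\,|Z\cap P^*|\le 2\alpha b/k.$$

*Proof.* Condition on $(p^*,q^*)$. The $k^2$ entries of $I$, including the special one, are the triples of independent uniform blocks. Now condition also on all the block indices. By (2), the pair $(\sigma,\tau)$ is a fixed translate of $(\sigma',\tau')$, so it is uniform.

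The distribution of $(I,\sigma,\tau)$ is thus the same for every value of $(p^*,q^*)$. This tuple determines the labelled graph and all the private sets. Hence $(p^*,q^*)$ is independent of $\big(Z,(P_{pq})_{p,q}\big)$. By (G1) and (G3),
$$\mathbb E|Z\cap P^*|=\frac1{k^2}\,\mathbb E\sum_{p,q}|Z\cap P_{pq}|\le\frac{\mathbb E|Z|}{k^2}\le\frac{2\alpha kb}{k^2}.\qquad∎$$

Call a vertex set $Z$ *small* if $|Z\cap P^*|\le b/\sqrt k$.

In a NO round, let $e_{ij}$ be the probability that $Z\sim\pi_{G_{ij}}$ is not small. This probability includes the choices of Section 4.2. By Lemma 6 and Markov's inequality, the average of the $e_{ij}$ is at most $2\alpha/\sqrt k$.

Call a block *bad* if $e_{ij}>\beta/8$. By (1), the fraction of bad blocks is at most
$$\frac{16\alpha}{\beta\sqrt k}\le16k^{-1/4}.\tag{3}$$

For every outcome of the choices in Section 4.2, the actual answer is within distance $1-\beta$ of $\pi_{G_{ij}}$. So for a block that is not bad, the actual answer is small with probability at least
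$$(1-e_{ij})-(1-\beta)\ge7\beta/8.\tag{4}$$

### 4.4 The OuMv algorithm

Run $\lambda=\lceil C\beta^{-1}\log N\rceil$ fully independent copies of the construction, where $C$ is a large constant. In each round, call a block *resolved* if at least $3\beta\lambda/4$ of its $\lambda$ answers are small. Then proceed as follows.

1. If more than $16k^{-1/4}R^2$ blocks are unresolved, answer YES and end the round.
2. Search each unresolved block exhaustively.
3. For each resolved block and each small answer $Z$, scan the rows and columns of $B_{ij}$ that correspond to vertices of $Z\cap P^*$.
4. Answer YES exactly if a witness was found.

*NO rounds.* By (4) and a Chernoff bound, each block that is not bad is resolved with probability at least $1-N^{-4}$. If all such blocks are resolved, then by (3) step 1 does not answer YES. No witness exists, so the algorithm answers NO.

*YES rounds.* Fix a block that contains a witness. Each of its answers is invalid with probability at most $\beta/2$. So with probability at least $1-N^{-4}$, fewer than $3\beta\lambda/4$ of them are invalid. Assume this, and suppose step 1 has not already answered YES.

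If the block is unresolved, step 2 finds a witness. If it is resolved, some answer $Z$ is both small and a vertex cover. By (G2), $Z\cap P^*$ contains an endpoint of the witness edge. Step 3 therefore finds a witness.

A union bound over at most $N^3$ events gives total error $O(1/N)$.

*Running time.* By (1), the average costs per block per round are:

| Task | Cost |
|---|---|
| Operations, queries, and reading the answers | $O(\lambda b^{2-\varepsilon/2})$ |
| Step 2 | $O(b^2k^{-1/4})$ |
| Step 3 | $O(\lambda b^2/\sqrt k)$ |

Since $\lambda=O(k^{1/8}\log N)$, each cost is $O(b^{2-\varepsilon/32}\log N)$. Now apply $(\ast)$. ∎

**Remark.** For vertex cover, the canonicity hypothesis is necessary. The tree in [HW21, Section 5] partitions the edges of $G_t$ among $O(\log T)$ nodes. Store a maximal matching at each node, and recompute it whenever the node changes. The endpoints of these matchings form an $O(\log T)$-approximate vertex cover of $G_t$. This gives update time $\tilde O(n^2)$ and query time $\tilde O(n)$. Under OMv, history independence thus raises the query exponent for this problem from 1 to 2.

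## 5. Proof of Theorem 3

Use vertices $s,\ell_1,\dots,\ell_N,r_1,\dots,r_N$, so $n=2N+1$. Use consecutive time windows $0,1,\dots,N$. In window $x\ge1$, insert the edge $\ell_xr_y$ for every $(x,y)\in M$, with weight
$$w_x=2(N-x)+2.$$
Later rows are lighter, which lets the weights take the place of deletions.

In a round $(u,v)$, insert in window 0 the edge $sr_y$ with weight 1 for each $y\in v$. Then, for each $x\in u$:

1. Query the MSF weight just after window $x$.
2. Insert in window 0 a *probe* edge $s\ell_x$ of weight $w_x+1$.
3. Repeat the query, and then cancel the probe.

At the end of the round, cancel the weight-1 edges.

At the queried time, the edges lighter than the probe are exactly the weight-1 edges and the edges of row $x$. All other edges are strictly heavier than the probe. So lighter edges connect $s$ to $\ell_x$ exactly when row $x$ contains a witness.

If they do, the probe is the unique heaviest edge of a cycle, and the MSF weight does not change. If they do not, there are two cases. Either the probe joins two components and the weight increases, or it replaces a strictly heavier forest edge and the weight decreases. The two answers therefore agree exactly when row $x$ contains a witness.

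The whole reduction uses $O(N^2)$ operations and queries, and it never creates a deletion. With $O(\log N)$ independent copies it solves OuMv in time $\tilde O(N^{3-\varepsilon})$. ∎

## 6. Proof of Theorem 4

We first use the offline algorithm to solve many small Orthogonal Vectors instances at once. This combines batched pair evaluation [CDG+18] with the classical encoding of a deterministic computation as a forest [CM87].

**Lemma 7.** Let $X_1,\dots,X_R$ and $Y_1,\dots,Y_R$ each be a list of $g$ vectors in $\{0,1\}^d$. Put $n=2g^2d+2$, and suppose $R\le N\le n^{O(1)}$. With the algorithm assumed in Theorem 4, we can decide for all $i,j$ whether $X_i\times Y_j$ contains an orthogonal pair. The error probability is at most $N^{-3}$, and the expected time is
$$O\big((Rn^{c+2}+R^2n^\gamma)\log N\big).$$

*Proof.* Enumerate $[g]^2$ as $(x_e,y_e)$ for $e\in[g^2]$. Take two sinks, $\mathsf{yes}$ and $\mathsf{no}$, and vertices $a_{e,h},a'_{e,h}$ for $e\in[g^2]$ and $h\in[d]$. Interpret $a_{e,d+1}$ as $\mathsf{yes}$ and $a_{g^2+1,1}$ as $\mathsf{no}$.

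For lists $X$ and $Y$, give each vertex other than the sinks one pointer:

- $a_{e,h}$ points to $a'_{e,h}$ if vector $x_e$ of $X$ has a 1 in coordinate $h$. Otherwise it points to $a_{e,h+1}$.
- $a'_{e,h}$ points to $a_{e+1,1}$ if vector $y_e$ of $Y$ has a 1 in coordinate $h$. Otherwise it points to $a_{e,h+1}$.

All pointers go forward in a fixed order of the vertices. The underlying undirected graph is therefore a forest with exactly two trees, one for each sink.

The walk from $a_{1,1}$ tests the pairs in turn, and abandons a pair when it finds a common 1. So $a_{1,1}$ is connected to $\mathsf{yes}$ exactly when some pair is orthogonal. For spanning forest size, add the edge between $a_{1,1}$ and $\mathsf{no}$. The size is then $n-1$ if an orthogonal pair exists, and $n-2$ otherwise.

Classify vertex pairs by whether their earlier endpoint is primed. The unprimed class depends only on $X$, and the primed class only on $Y$. Apply Lemma 5 with every $H_{ij}$ empty. The whole sequence can be written down in advance. In the connectivity version, every intermediate graph has at most one pointer per vertex, so it is a forest. Repeat $O(\log N)$ times and take majorities. ∎

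For both parts of the theorem, set
$$g=\lceil N^{1/(10(c+2))}\rceil,\qquad R=\lceil N/g\rceil.$$
We split sets of at most $N$ items into at most $R$ disjoint groups of size at most $g$. To apply Lemma 7, pad a short group by repeating one of its members. Add dummy groups if needed and ignore their answers.

### Part (b)

Write $\gamma=1-\varepsilon$ and apply Lemma 7 to the grouped input vectors. The running time is
$$\big(N^{3/2}+N^2g^{-2\varepsilon}\big)\,\mathrm{poly}(d)\log N=N^{2-\Omega(1)}\mathrm{poly}(d).$$

### Part (a)

We use the stored-rectangle method of Larsen and Williams [LW17], with Lemma 7 in place of their polynomial-method subroutine. Each online round makes its own offline calls.

Write $\gamma=1/2-\varepsilon$ with $0<\varepsilon\le1/2$, and set $d=\lceil g^{2+\varepsilon}\rceil$. Then $n=O(g^{4+\varepsilon})$, so
$$n^\gamma=O(g^{2-\varepsilon}),\qquad Rn^{c+2}=O(N^{3/2}).$$
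One application of Lemma 7 therefore costs $O(N^2g^{-\varepsilon}\log N)$.

The OuMv algorithm stores at most $d$ rectangles $u^h\times v^h$ from earlier rounds. It also stores a list $\Lambda$ of all elements of $M$ in these rectangles. A pair is *uncovered* if it lies in no stored rectangle.

Give row $x$ the signature $(\mathbf 1[x\in u^h])_{h\in[d]}$, and column $y$ the signature $(\mathbf 1[y\in v^h])_{h\in[d]}$. Unused coordinates are zero. A pair is uncovered exactly when its two signatures are orthogonal.

Process a round $(u,v)$ as follows.

1. Sample $\lceil3d^2\ln N\rceil$ uniform pairs from $[N]^2$. If one is a witness, answer YES and end the round.
2. Scan $\Lambda$. If it contains a witness, answer YES and end the round.
3. Split $u$ and $v$ into groups. Use Lemma 7 to *flag* each pair of groups that contains an uncovered pair.
4. If at most $N^2/d$ group pairs are flagged, search those group pairs exhaustively and answer accordingly.
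5. Otherwise, search all of $u\times v$ and answer accordingly. Store this rectangle and add its elements of $M$ to $\Lambda$.

With probability $1-O(N^{-2})$, every call to Lemma 7 is correct and step 1 succeeds in every round that has more than $N^2/d^2$ witnesses. We analyse the algorithm under this event. It aborts if it ever exceeds the storage bounds proved below.

*Correctness.* A covered witness belongs to $\Lambda$. An uncovered witness lies in a flagged group pair. So the algorithm finds a witness whenever one exists.

*Storage.* Each execution of step 5 covers more than $N^2/d$ new pairs, so step 5 runs fewer than $d$ times. Each execution adds at most $N^2/d^2$ elements to $\Lambda$, because step 1 did not end that round. Hence $|\Lambda|\le N^2/d$.

*Running time.* All executions of step 5 together cost $O(dN^2)=O(N^{5/2})$. In each round:

- step 1 costs $O(d^2\log N)=O(N)$;
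- step 2 costs $O(N^2/d)$;
- step 3 costs $O(N^2g^{-\varepsilon}\log N)$;
- step 4 costs $O(g^2N^2/d)=O(N^2g^{-\varepsilon})$.

The total is $O(N^3g^{-\varepsilon}\log N)=N^{3-\Omega(1)}$, which refutes the OMv conjecture. ∎
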